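\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[equation]{Condition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PD}{\mathrm{P}\Delta}

\title{A Truncated Radius and the Levi Problem\\ for Ramified Riemann Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Noguchi proved that a finitely sheeted, locally Stein Riemann domain over $\C^n$ is Stein if it has a frame of closed holomorphic $1$-forms whose associated radius $\rho$ vanishes at the boundary and obeys a localization principle. We give a short proof. We truncate $\rho$ so that its polydisks project into small balls of $\C^n$. One application of the continuity principle then yields a plurisubharmonic exhaustion function, with no gluing and no separate treatment of the ramification locus. The finiteness of the number of sheets and the localization principle turn out to be unnecessary.
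\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
By K. Oka's theorem \cite{ok9}, a locally Stein unramified Riemann domain over $\C^n$ is Stein. Oka left the ramified case open, and J.E. Forn{\ae}ss \cite{forn} found a two-sheeted counterexample. It remains to find conditions under which the conclusion survives (cf.\ \cite{nog2}, \S3). Recently Y. Kusakabe and T. Ohsawa \cite{ko} showed that local Steinness alone still gives an interpolation theorem for holomorphic $n$-forms.

J. Noguchi \cite{nog} obtained a sufficient condition for Steinness in terms of a radius $\rho(a,X)$, defined by inverting Abelian integrals. We know of no proof of his theorem other than the original one, which runs as follows. He first proves an estimate of Cartan--Thullen type for $\rho$. From it he derives that $-\log\rho$ is plurisubharmonic on a Stein domain, by extending holomorphic functions from curves, crossing the ramification locus with a theorem of Grauert--Remmert, and passing to the limit over relatively compact Stein subdomains. A localization hypothesis carries this to a neighborhood of the ideal boundary of $X$. An infinite gluing process then gives a plurisubharmonic exhaustion function, and a theorem of Andreotti--Narasimhan \cite{an} concludes.

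We keep only the last step. The reason for the localization hypothesis is that a polydisk which is small for the Abelian integrals may have a large image in $\C^n$, where local Steinness says nothing. We therefore stop enlarging the polydisk as soon as its image reaches a prescribed size. This constraint is a plurisubharmonic inequality, so it passes from the boundary of an analytic disk to the interior. As a result, the truncated radius $\sigma$ has $-\log\sigma$ plurisubharmonic on all of $X$.

The disk argument itself is the classical one of Hartogs and Oka (cf.\ \cite{ho}, Theorem 2.6.7). Measuring the distance to the boundary along flows of vector fields is a method of A. Hirschowitz \cite{hi1}; see also \cite{mie}, \S4. There the vector fields live on the base. Here they need not descend to it, and the truncation is what we add to deal with this.

The proof occupies \S2. Section 3 contains complements, which are not used in \S2.

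\subsection{Main results}

\subsubsection{The radius $\rho(a,X)$}
A \emph{Riemann domain} is a holomorphic map $\pi:X\to\C^n$ with discrete fibers, where $X$ is a connected complex manifold of dimension $n\ge1$. Such an $X$ is second countable. It is \emph{locally Stein over $\C^n$} if $\C^n$ is covered by open sets $W$ with $\pi^{-1}W$ Stein (or empty). We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for the maximum norm, $\PD=\{\zeta\in\C^n:|\zeta|<1\}$, and $\Delta$ for the unit disk. The two conditions below are those of \cite{nog}.

\begin{cond}[Cond\,A]
The holomorphic cotangent bundle of $X$ is trivialized by closed holomorphic $1$-forms $\omega=(\omega^1,\dots,\omega^n)$.
\end{cond}

Near $a\in X$ the integral $x\mapsto\int_a^x\omega$ is then a chart, and these charts differ locally by translations. Let $\phi_a$ be the germ at $0$ of the inverse chart. For an open set $\Omega\ni a$ put
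\[
\rho(a,\Omega)=\sup\{r>0:\phi_a\text{ extends to a holomorphic map }r\PD\to\Omega\}.
\]
We call a sequence \emph{divergent} if it has no accumulation point in $X$.

\begin{cond}[Cond\,B]\mbox{}
\begin{enumerate}
\item[(i)] $\rho(a,X)\to0$ as $a\to\partial X$; that is, $\rho(a_k,X)\to0$ for every divergent sequence $(a_k)$ with $(\pi(a_k))$ bounded.
\item[(ii)] If $b$ is an accessible boundary point, then $\pi(b)$ has neighborhoods $V\Subset W$ such that $\rho(\cdot,X)=\rho(\cdot,\widetilde W)$ on $\widetilde V$. Here $\widetilde V$ and $\widetilde W$ are the components of $\pi^{-1}V$ and $\pi^{-1}W$ determined by $b$.
\end{enumerate}
\end{cond}

\subsubsection{The Levi problem}

\begin{thm}\label{main}
Let $\pi:X\to\C^n$ be a Riemann domain satisfying Cond\,A and Cond\,B\,{\rm(i)}. If $X$ is locally Stein over $\C^n$, then $X$ is Stein.
\end{thm}

This contains Noguchi's theorem (\cite{nog}, Theorem 1.29), which assumes in addition that $\pi$ is finitely sheeted and that Cond\,B\,(ii) holds.

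\begin{rmk}
We have spelled out the limit in Cond\,B\,(i) in the sense in which \cite{nog}, \S2.4.3 uses it. The function built there has the form $\max\{-\log\rho,\,p\circ\pi\}$ with $p$ continuous, and it is an exhaustion only if (i) holds in this sense. One could also read (i) more weakly, as a limit at each accessible boundary point separately. Theorem \ref{main} is true under that reading too (Proposition \ref{weak}).
\end{rmk}

Theorem \ref{main} follows at once from the next statement, which involves no boundary condition.

\begin{thm}\label{psh}
Let $\pi:X\to\C^n$ be a Riemann domain which satisfies Cond\,A and is locally Stein over $\C^n$. Then there is a continuous function $\sigma:X\to(0,\infty)$ such that $\sigma\le\rho(\cdot,X)$ and $-\log\sigma$ is plurisubharmonic on $X$.
\end{thm}

\section{Proofs}

\subsection{The truncated radius $\sigma$}
For $(a,\zeta)\in X\times\C^n$ consider the differential equation
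\[
\omega(x'(s))=\zeta,\qquad x(0)=a,
\]
in real time $s$. Let $G$ be the set of $(a,\zeta)$ for which the solution exists on $[0,1]$, and put $\Phi(a,\zeta)=x(1)$, so that $x(s)=\Phi(a,s\zeta)$. By the elementary theory of differential equations, $G$ is open and $\Phi:G\to X$ is holomorphic. Moreover, a solution on $[0,s_0)$ which stays in a compact subset of $X$ extends beyond $s_0$.

The germ of $\Phi(a,\cdot)$ at $0$ is $\phi_a$. Conversely, an extension of $\phi_a$ to $r\PD$ satisfies $\phi_a^*\omega=d\zeta$, so $s\mapsto\phi_a(s\zeta)$ solves the equation. Hence
\begin{equation}\label{rhoG}
\rho(a,X)\ge r\iff\{a\}\times r\PD\subset G.
\end{equation}
If $b=\phi_a(\eta)$ with $\eta$ small, then $\phi_a(\zeta)=\Phi(b,\zeta-\eta)$ near $\zeta=0$, and so
\begin{equation}\label{shift}
\rho(a,X)\ge\rho(b,X)-|\eta|.
\end{equation}

On each compact subset of $\C^n$, the covering by open sets with Stein preimage has a Lebesgue number. So if $h(z)=\chi(\|z\|)$ with a sufficiently large convex increasing function $\chi$, then
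\begin{equation}\label{ball}
\text{each ball $B(z,2e^{-h(z)})$ lies in an open set $W$ with $\pi^{-1}W$ Stein.}
\end{equation}
Since $h$ is convex, the function
\[
q(a,\zeta)=e^{h(\pi(a))}\,\bigl\|\pi(\Phi(a,\zeta))-\pi(a)\bigr\|
\]
has a plurisubharmonic logarithm. Thus $q$ is continuous and plurisubharmonic on $G$. We define
\[
D=\{(a,\zeta)\in G:q(a,\zeta)<1\},\qquad
\sigma(a)=\sup\{r>0:\{a\}\times r\PD\subset D\}.
\]
The set $D$ is open and contains $X\times\{0\}$, so $\sigma>0$. By \eqref{rhoG}, $\sigma\le\rho(\cdot,X)$. By Liouville's theorem $\sigma$ is finite, since $\pi\circ\phi_a$ is not constant.

\subsection{Proof of Theorem \ref{psh}}
\textbf{(a)} \emph{Continuity.} As $D$ is open, $\sigma$ is lower semicontinuous. Suppose that $a_k\to a$ and $\sigma(a_k)\ge r$ for all $k$. Then $\{a\}\times r\PD\subset G$ by \eqref{shift} and \eqref{rhoG}, and $q\le1$ there by continuity. The Schwarz lemma improves this to $q(a,\zeta)\le|\zeta|/r<1$. Hence $\sigma(a)\ge r$, and $\sigma$ is upper semicontinuous.

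\medskip
\textbf{(b)} \emph{Plurisubharmonicity.} By \eqref{ball} and the definition of $D$, every point of $X$ has a neighborhood $U$ for which there is a Stein open set $Y=\pi^{-1}W$ with
\begin{equation}\label{inY}
\Phi\bigl(D\cap(U\times\C^n)\bigr)\subset Y.
\end{equation}
Let $\gamma$ be a holomorphic map from a neighborhood of $\overline\Delta$ to $U$, and let $g$ be a polynomial such that
\begin{equation}\label{maj}
-\log\sigma(\gamma(t))\le\operatorname{Re}g(t)
\end{equation}
for $|t|=1$. It suffices to prove \eqref{maj} for $|t|\le1$ (\cite{ho}, Theorem 1.6.3).

Fix $\zeta\in\PD$ and consider the analytic disks
\[
p_s(t)=\bigl(\gamma(t),\,s\,e^{-g(t)}\zeta\bigr),\qquad t\in\overline\Delta,\quad 0\le s\le1 .
\]
By \eqref{maj}, the union $E$ of their boundaries $p_s(\partial\Delta)$ is a compact subset of $D$. Thus $c=\max_Eq<1$, and $K=\Phi(E)$ is a compact subset of $Y$. Since $Y$ is Stein, the holomorphically convex hull $\hat K_Y$ is compact.

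The set $S=\{s\in[0,1]:p_s(\overline\Delta)\subset D\}$ is open in $[0,1]$ and contains $0$. For $s\in S$, \eqref{inY} and the maximum principle give
\begin{equation}\label{max}
\Phi(p_s(t))\in\hat K_Y,\qquad q(p_s(t))\le c,\qquad t\in\overline\Delta .
\end{equation}
Suppose that $S\ne[0,1]$, and let $s_0>0$ be the least element of $[0,1]\setminus S$. Fix $t\in\overline\Delta$. By \eqref{max} the solution $s\mapsto\Phi(p_s(t))$, $0\le s<s_0$, stays in a compact set. It therefore extends beyond $s_0$, and $p_{s_0}(t)\in G$. By \eqref{max} and continuity, $q(p_{s_0}(t))\le c<1$. Hence $s_0\in S$, a contradiction.

So $1\in S$. As $\zeta\in\PD$ was arbitrary, $\sigma(\gamma(t))\ge|e^{-g(t)}|$ on $\overline\Delta$, which is \eqref{maj}. \qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{psh}, the function
\begin{equation}\label{psi}
\psi=\max\{-\log\sigma,\,0\}+\|\pi\|^2
\end{equation}
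is continuous and plurisubharmonic. On the closed set $\{\psi\le c\}$ the map $\pi$ is bounded and $\rho(\cdot,X)\ge e^{-c}$. By Cond\,B\,(i) this set contains no divergent sequence, so it is compact. Now \emph{a Riemann domain over $\C^n$ with a continuous plurisubharmonic exhaustion function is Stein} (Andreotti--Narasimhan \cite{an}). Hence $X$ is Stein. \qed

\section{An example and some more on Cond\,B}

\textbf{(a)} \emph{An example.} The truncation has a real effect. Let
\[
X=\Delta^2,\qquad \omega=(dx,dy),\qquad \pi(x,y)=\Bigl(x,\frac{y^2}{1-x}\Bigr).
\]
This two-sheeted ramified domain satisfies the hypotheses of Theorem \ref{main}, since $\rho((x,y),X)=\min\{1-|x|,1-|y|\}$. As $t\nearrow1$, the points $a_t=(t,0)$ tend to an accessible boundary point over $(1,0)$. The map $\pi$ is unbounded on each maximal polydisk $a_t+(1-t)\PD$. So the equality in Cond\,B\,(ii) fails at this boundary point for every bounded $W$.

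\medskip
\textbf{(b)} \emph{The last step.} No difficulty of the ramified case is left in the appeal to \cite{an}. Under Cond\,A it can be replaced by Grauert's theorem that \emph{a complex manifold with a smooth strictly plurisubharmonic exhaustion function is Stein} (\cite{gr}; \cite{ho}, Theorem 5.2.10). The reduction is the usual regularization (cf.\ \cite{ho}, Theorem 2.6.11; for a related result on infinitesimally homogeneous manifolds see \cite{hi2}).

\begin{lem}\label{smooth}
Let $\pi:X\to\C^n$ be a Riemann domain satisfying Cond\,A. Let $v:X\to[0,\infty)$ be plurisubharmonic, not necessarily continuous, with $\{v<c\}\Subset X$ for all $c$. Then $X$ has a smooth strictly plurisubharmonic exhaustion function, and so is Stein.
\end{lem}

\begin{proof}
Put $w=v+\|\pi\|^2$ and
\[
w^\epsilon(a)=\int w(\Phi(a,\epsilon\zeta))\,\kappa(\zeta)\,d\lambda(\zeta),
\]
where $\kappa\ge0$ is a smooth radial function with compact support and integral $1$ for Lebesgue measure $\lambda$. Near a given compact set and for small $\epsilon$, this is an ordinary convolution in the charts $\int\omega$. So there $w^\epsilon$ is smooth and $w^\epsilon\ge w$. It is strictly plurisubharmonic, because $\|\pi\|^2$ is so off the nowhere dense ramification locus.

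Start with $L_0=L_1=\emptyset$ and $c_0=-1$. Choose inductively constants $c_j$ and compact sets $L_j\subset L_{j+1}^\circ$ exhausting $X$, such that $w<c_j$ near $L_j$ and $w>c_j$ off the interior $L_{j+1}^\circ$. Take $w_j\in C^\infty(X)$ equal to $w^\epsilon$ near $L_{j+2}$, with $\epsilon$ so small that the above applies and $w_j<c_j$ on $L_j$. Let $\tau$ be a smooth convex function on $\R$ with $\tau=0$ on $(-\infty,0]$ and $\tau'>0$ on $(0,\infty)$.

The function $\tau_j=\tau(w_j-c_j)\ge0$ vanishes on $L_j$ and is plurisubharmonic near $L_{j+2}$. It is positive and strictly plurisubharmonic near the compact set $M_j=L_{j+2}\setminus L_{j+1}^\circ$. Choose $A_0,A_1,\ldots>0$ successively so that $\sum_{i\le j}A_i\tau_i$ exceeds $j$ and is strictly plurisubharmonic near $M_j$. The later terms preserve both properties, and the $M_j$ cover $X$. So the locally finite sum $\sum_iA_i\tau_i$ is the required function.
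\end{proof}

\textbf{(c)} \emph{Accessible boundary points.} A divergent sequence $(a_k)$ \emph{tends to an accessible boundary point} if $\pi(a_k)$ converges to some $z\in\C^n$ and, for each ball $B$ about $z$, almost all $a_k$ lie in a single component of $\pi^{-1}B$ (cf.\ \cite{fg}, Chap.~II, \S9). These components generate the filter that defines the boundary point. A Perron envelope shows that it is enough to test Cond\,B\,(i) on such sequences.

\begin{prop}\label{weak}
Theorem \ref{main} remains true if $\rho(a_k,X)\to0$ is assumed only for sequences tending to an accessible boundary point.
\end{prop}

\begin{proof}
With $\psi$ as in \eqref{psi}, take a continuous exhaustion function $f\ge\psi+\|\pi\|^2$. Let $v$ be the supremum of all plurisubharmonic functions $\le f$. Its upper regularization is again such a function, so $v$ is plurisubharmonic, and
\begin{equation}\label{lower}
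v\ge\max\{-\log\rho(\cdot,X),\,0\}+2\|\pi\|^2 .
\end{equation}
By Lemma \ref{smooth} it suffices to show that $v\to\infty$ along all divergent sequences.

If not, the lower limit $m$ of $v-\|\pi\|^2$ at infinity of $X$ is finite. Take a divergent sequence $(a_k)$ realizing it. By \eqref{lower} we may assume that $\pi(a_k)\to z$; then $v(a_k)$ is bounded. The function
\[
\ell=m+\|\pi\|^2-\|\pi-z\|^2
\]
is pluriharmonic, and $(v-\ell)(a_k)\to0$.

Write $P_t=\pi^{-1}B(z,t)$ and fix $r>0$. By the definition of $m$, and since $\ell$ is bounded on $P_{3r}$, there is a compact set $K\subset X$ such that
\begin{equation}\label{barrier}
v\ge\ell+\|\pi-z\|^2-r^2/2,\qquad f\ge\ell+r^2/2\qquad\text{on }P_{3r}\setminus K .
\end{equation}
Only finitely many components of $P_{3r}$ meet the compact set $K'=K\cap\{\|\pi-z\|\le2r\}$. Let $C$ be any other component. Put $v'=\max\{v,\ell+r^2/2\}$ on $C\cap P_{2r}$, and $v'=v$ elsewhere. By \eqref{barrier}, $v'\le f$, and $v'=v$ off the closed subset $C\cap\{\|\pi-z\|\le r\}$ of $X$. Thus $v'$ is plurisubharmonic, and $v'=v$ by maximality. In other words, $v-\ell\ge r^2/2$ on $C\cap P_{2r}$.

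Consequently almost all $a_k$ lie in the finitely many components of $P_{3r}$ that meet $K'$. Taking $r=1,\frac12,\frac13,\dots$ and a diagonal subsequence, we may assume that $(a_k)$ tends to an accessible boundary point. Then $\rho(a_k,X)\to0$, and \eqref{lower} contradicts the boundedness of $v(a_k)$.
\end{proof}

We do not know whether Cond\,B\,(i) can be omitted altogether.

\end{document}
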